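\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}

\title[Cyclic determinants and congruences]{Cyclic determinants and optimal congruences for the H\"ormander--Bernhardsson recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

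\begin{abstract}
We strengthen the integrality theorem of Nguyen-Dang and of F\"urnsinn, Radchenko, and Zudilin for the recurrence
\[
(n+1)u_{n+1}=(4n+2)\bigl(n(n+1)-\lambda\bigr)u_n+4nx\,u_{n-1},\qquad u_0=1 .
\]
For every odd prime \(p\) and every \(r\ge0\), the series
\[
\bigl(1-2u_pt^p-(4x)^pt^{2p}\bigr)^{\lfloor 3r/2\rfloor+1/2}\sum_{n\ge0}u_nt^n
\]
is a polynomial modulo \(p^{r+1}\). The exponent is exact for \(p>\max(3r,5)\), and for each odd \(p\) we find the least exponent up to \(O(\log r)\). Congruences of the same form hold for all F\"urnsinn--Radchenko--Zudilin recursions of finite order.

As a consequence, the H\"ormander--Bernhardsson parameters \((\pi/4C)^2\) and \(-L_\tau(1)/(2C)\), which were known not to be both rational, do not both lie in a number field of degree at most three.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Among the entire functions of exponential type at most \(\pi\) that equal \(1\) at the origin, exactly one has least \(L^1\) norm on the real line. This is the H\"ormander--Bernhardsson function \(\varphi\) \cite{HB93}. We write \(1/C\) for its norm, \(\pm\tau_n\) for its zeros, and \(L_\tau(1)=\sum_{n\ge1}(-1)^n/\tau_n\).

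Bondarenko, Ortega-Cerd\`a, Radchenko, and Seip (BOCRS) \cite{BOCRS} described \(\varphi\) by means of the operators
\[
L_{a,b}f=z^2f''+(2z-a)f'+b^2z^2f .
\]
They call \(\lambda\) an eigenvalue of \(L_{1,b}\) if \(L_{1,b}f=\lambda f\) has a solution holomorphic at \(0\) with \(f(0)=1\). In that case \(f(z)f(-z)=U(z^2)\), where \(U(t)=\sum_{n\ge0}u_nt^n\), \(x=b^2\), and
\begin{equation}\label{eq:rec}
(n+1)u_{n+1}=(4n+2)\bigl(n(n+1)-\lambda\bigr)u_n+4nx\,u_{n-1},
\qquad u_0=1 .
\end{equation}
In particular, \(U(z^2)=\varphi(z/(2C))\) at the point
\begin{equation}\label{eq:HBpoint}
x_*=\Bigl(\frac{\pi}{4C}\Bigr)^2,\qquad \lambda_*=-\frac{L_\tau(1)}{2C}.
\end{equation}

BOCRS conjectured that \(u_n\in\Z[x,\lambda]\) for indeterminates \(x,\lambda\). This is the main theorem of Nguyen-Dang \cite{ND}, who proved it by comparing determinants in the Legendre and monomial bases, and deduced that \(x_*\) and \(\lambda_*\) are not both rational. F\"urnsinn, Radchenko, and Zudilin \cite{FRZ} proved the conjecture independently. They also showed that every recursion
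\begin{equation}\label{eq:general}
nu_n=\sum_{i\ge1}A_i(n-i/2)\,u_{n-i},\qquad u_0=1,\quad u_n=0\ \ (n<0),
\end{equation}
with odd polynomials \(A_i\) has a solution that is integral away from \(2\).

These theorems say that \(U\) can be reduced modulo prime powers. Our first main result describes the reductions. Throughout the paper,
\[
k_r:=\lfloor 3r/2\rfloor .
\]

\begin{theorem}\label{thm:main}
The solution of \eqref{eq:rec} lies in \(\Z[x,\lambda]\). For an odd prime \(p\) put
\[
\Delta_p:=1-2u_pt^p-(4x)^pt^{2p}.
\]
Then, for every \(r\ge0\), the series \(\Delta_p^{k_r+1/2}\,U\) is congruent modulo \(p^{r+1}\) to a polynomial in \(t\) of degree at most \(2pk_r+p-1\).
\end{theorem}

Although \(U\) diverges in general, its square is therefore a rational function modulo every odd prime power. The case \(r=0\) is an analogue of Gessel's Lucas congruences for the Ap\'ery numbers \cite{Ge}: for \(0\le i<p\),
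\[
u_{pn+i}\equiv u_i\sum_{k\le n/2}\binom{n-k}{k}\binom{2n-2k}{n-k}x^{pk}\Bigl(\frac{u_p}{2}\Bigr)^{n-2k}\pmod p .
\]

The second main result extends Theorem~\ref{thm:main} to \eqref{eq:general}.

\begin{theorem}\label{thm:general}
Let \(R\) be an integral domain of characteristic zero containing \(1/2\). Let \(A_1,\dots,A_d\in sR[s^2]\), let \(A_i=0\) for \(i>d\), and define \(U=\sum u_nt^n\) by \eqref{eq:general}. Then \(U\in R[[t]]\). For each odd prime \(p\) there is a polynomial \(\Delta\in1+t^pR[t^p]\) of degree at most \(pd\) such that, for every \(r\ge0\), the series \(\Delta^{k_r+1/2}U\) is congruent modulo \(p^{r+1}\) to a polynomial of degree at most \(pdk_r+(p-1)d/2\).
\end{theorem}

Since \(u_n\) depends only on \(A_1,\dots,A_n\), this contains \cite[Theorem~2]{FRZ}, which is not used in the proof.

The exponent in these theorems is the best one that is independent of \(p\). For \eqref{eq:rec} we also find the exact rate at each fixed prime. Let \(\kappa_p(r)\) be the least \(k\ge0\) for which \(\Delta_p^{k+1/2}U\) is a polynomial modulo \(p^{r+1}\).

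\begin{theorem}[Optimal exponents]\label{thm:sharp}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(p>\max(3r,5)\), then \(\kappa_p(r)=\lfloor3r/2\rfloor\).
\item For each odd prime \(p\) one has \(\kappa_p(r)=\alpha_pr+O_p(\log r)\) as \(r\to\infty\), where
\[
\alpha_3=\frac32,\qquad \alpha_5=\frac54,\qquad \alpha_p=\frac{3(p-1)}{2p}\quad(p\ge7).
\]
\end{enumerate}
\end{theorem}

The congruences have a Diophantine consequence. The irrationality argument of \cite{ND} rests on the decay \(u_n\approx n!^{-2}\) at an eigenvalue. It already fails over a real quadratic field, where the conjugate of \(u_n\) may grow like \(n!^2\). Theorem~\ref{thm:main} supplies enough divisibility to compensate for two such conjugates.

\begin{theorem}[Algebraic slices]\label{thm:slice}
Let \(K\) be a number field, \(x\in K^\times\), and \(\lambda\in K\). Then the series \(U\) defined by \eqref{eq:rec} has positive radius of convergence under fewer than one third of the embeddings \(K\to\C\).
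\end{theorem}

\begin{corollary}\label{cor:HB}
If \(b\ne0\) and \(\lambda\) is an eigenvalue of \(L_{1,b}\), then no number field of degree at most \(3\) contains both \(b^2\) and \(\lambda\). In particular, no such field contains both numbers \eqref{eq:HBpoint}.
\end{corollary}

One expects that \(b^2\) and \(\lambda\) are never both algebraic. We do not prove this.

\subsection*{Method of proof}
Let \(\cL\) be the differential operator attached to \eqref{eq:general}. We identify \(U^2\) with the residue of the pseudodifferential operator \(\cL^{-1}\). This is in the spirit of the resolvent calculus of Gelfand and Dikii \cite{GD} and of Adler's residue \cite{Ad}.

Modulo \(p\), the operator \(\cL\) divides a central element, the determinant of a cyclic \(p\times p\) matrix. This reduced norm, or \(p\)-determinant, is familiar from the theory of the \(p\)-curvature \cite{BCS,KO}. We expand \(\cL^{-1}\) around it and give \(p\) and \(\Delta\) the weights \(3\) and \(2\). These are the weights of the Airy scaling in WKB analysis, with \(p\) in place of Planck's constant.

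Theorem~\ref{thm:sharp} uses a transformation of \(U\) found in \cite{FRZ}. Theorem~\ref{thm:slice} uses the classical principle that \(p\)-adic continuation makes determinants of Taylor coefficients divisible \cite{Dw,BR}, together with Shidlovskii's Wronskian argument at several points, as in \cite{BB}.

\subsection*{Organization of the paper}
Theorems~\ref{thm:main} and~\ref{thm:general} are proved in Section~\ref{sec:main-proof}, Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}, and Theorem~\ref{thm:slice} in Section~\ref{sec:slices}. The last two sections are independent of each other.

\section{Resolvent proof of Theorems~\ref{thm:main} and~\ref{thm:general}}
\label{sec:main-proof}

\subsection{The universal operator}

By specialization, it suffices to prove Theorem~\ref{thm:general} when the coefficients of the \(A_i\), in each odd degree up to a fixed bound, are independent indeterminates. Let \(R\) be the polynomial ring that they generate over \(\Z[1/2]\). Fix an odd prime \(p\), and put \(\overline R=R/pR\) and \(\theta=t\,d/dt\).

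Let \(\mathcal A\) be the ring of series \(\sum_{n\ge0}t^ng_n(s)\) with \(g_n\in R((s^{-1}))\), multiplied according to \(g(s)t=tg(s+1)\). Its polynomial elements act on power series through \(s=\theta\), and \eqref{eq:general} says that \(\cL U=0\), where
\[
\cL:=s-\sum_{i=1}^dt^iA_i(s+i/2).
\]
Since \(s\) is invertible in \(\mathcal A\), so is \(\cL\). Define
\[
\res\Bigl(\sum_n t^ng_n\Bigr):=\sum_n t^n\,[s^{-1}]g_n\in R[[t]].
\]

We first express \(U^2\) as a residue. We then construct \(\Delta\), estimate the residue, and extract a square root.

\subsection{A residue formula}

\begin{lemma}\label{lem:res}
For every \(B\in\Z[s]\) one has \(\res(B\cL^{-1})=U\cdot B(\theta)U\). In particular, \(U\in R[[t]]\).
\end{lemma}

\begin{proof}
The geometric series gives \(B\cL^{-1}=\sum_nt^nB(s+n)G_n(s)\), where
\[
G_n(s)=\sum_{0=n_0<\dots<n_k=n}\ \prod_{j=0}^k\frac1{s+n_j}\prod_{j=1}^kA_{n_j-n_{j-1}}\Bigl(s+\frac{n_{j-1}+n_j}2\Bigr).
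\]
Iterating \eqref{eq:general} gives
\[
u_n=\sum_{0=n_0<\dots<n_k=n}\ \prod_{j=1}^k\frac1{n_j}A_{n_j-n_{j-1}}\Bigl(\frac{n_{j-1}+n_j}2\Bigr).
\]
The poles of \(G_n\) are simple, and its residue at \(s=-m\) comes from the chains that contain \(m\). The parts of these chains to the right of \(m\), translated by \(-m\), sum to \(u_{n-m}\). Reflect the parts to the left of \(m\) by \(n_j\mapsto m-n_j\). Each step acquires one sign from its denominator and one from the odd polynomial \(A_i\), so these parts sum to \(u_m\).

The coefficient of \(s^{-1}\) at infinity is the sum of the residues. Hence
\[
[s^{-1}]\,B(s+n)G_n(s)=\sum_{m=0}^nu_m\,B(n-m)u_{n-m},
\]
which is the formula. For \(B=1\) it gives \(U^2\in1+tR[[t]]\). As \(1/2\in R\), it follows that \(U\in R[[t]]\).
\end{proof}

\subsection{A cyclic determinant}

Put \(\sigma=s^p-s\). To a polynomial operator \(\mathcal D=\sum_{i=0}^dt^i\ell_i(s)\) over a commutative \(\mathbb F_p\)-algebra we attach the matrix
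\[
M(t,s)=(M_{b,a})_{a,b\in\Z/p},\qquad
M_{b,a}=\sum_{i\equiv b-a}t^i\ell_i(s+a),
\]
and its determinant \(\chi\). Here \(t\) and \(s\) are treated as commuting variables. A polynomial in them is regarded as an operator by writing \(t\) on the left.

\begin{lemma}\label{lem:norm}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\chi\) is a polynomial in \(t^p\) and \(\sigma\), of degree at most \(pd\) in \(t\).
\item If \(\ell_i(-s-i)=\varepsilon\ell_i(s)\) for all \(i\), where \(\varepsilon=\pm1\), then \(\chi(t,-s)=\varepsilon\chi(t,s)\).
\item Let \(\mathcal D'\) be the sum of the entries in column \(0\) of the adjugate of \(M\). Then \(\deg_t\mathcal D'\le(p-1)d\), and \(\mathcal D\mathcal D'=\chi\) as operators.
\end{enumerate}
\end{lemma}

\begin{proof}
The degree bounds are clear. All exponents of \(t\) in \(M_{b,a}\) are congruent to \(b-a\) modulo \(p\). The same therefore holds for the adjugate, and \(\chi\) is a polynomial in \(t^p\). Since \(M_{b,a}(t,s+1)=M_{b+1,a+1}(t,s)\), the determinant is invariant under \(s\mapsto s+1\), so it is a polynomial in \(\sigma\). This proves (i).

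The hypothesis of (ii) gives \(M_{-a,-b}(t,-s)=\varepsilon M_{b,a}(t,s)\). Now take determinants and use \(\varepsilon^p=\varepsilon\).

For (iii), let \(g_a\) be the entry \((a,0)\) of the adjugate. Its exponents are congruent to \(a\), so the operator product \(\mathcal Dg_a\) equals the commutative product \(\sum_bM_{b,a}g_a\). The sum over \(a\) is \(\chi\).
\end{proof}

Apply the lemma to \(\cL\) modulo \(p\), with \(\varepsilon=-1\). Then \(\chi\) is an odd polynomial in \(\sigma\):
\[
\chi=\overline\Delta\,\sigma+O(\sigma^3),\qquad \overline\Delta\in\overline R[t^p].
\]
At \(t=0\) we have \(\chi=\sigma\) and \(\cL'=s^{p-1}-1\). Lift \(\overline\Delta\) to \(\Delta\in1+t^pR[t^p]\), and lift \(\cL'\) to \(R\), keeping its \(t^0\)-term \(s^{p-1}-1\). We choose both lifts without raising the degree in \(t\). Then
\begin{equation}\label{eq:LL}
\cL\cL'=\Delta\sigma-\mathcal E,\qquad
\mathcal E=\mathcal E_1\sigma^3+p\,\mathcal E_2\in t\mathcal A,
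\end{equation}
where \(\mathcal E_1,\mathcal E_2\) are polynomial operators of degree at most \(pd\) in \(t\).

\subsection{A weight filtration}

For \(w,e\in\Z\), let \(\cF_{w,e}\) be the set of \(f\in R[[t]]\) that are congruent, modulo each power of \(p\), to a finite sum of terms
\begin{equation}\label{eq:terms}
p^jN\Delta^{-k},\qquad j\ge0,\quad k\in\Z,\quad 3j-2k\ge w,\quad \deg N\le pdk+e,
\end{equation}
with \(N\in R[t]\). Equivalently, for every \(r\ge0\) and \(k=\lfloor(3r-w)/2\rfloor\),
\begin{equation}\label{eq:Fdesc}
\Delta^kf\ \text{ is a polynomial of degree}\le pdk+e\ \text{ modulo }p^{r+1}.
\end{equation}
Indeed, \eqref{eq:terms} gives \eqref{eq:Fdesc} on clearing denominators. Conversely, suppose that \(f\) satisfies \eqref{eq:Fdesc} and that \(f-p^rg\) is a finite sum of terms \eqref{eq:terms}. Then \(\Delta^kg\) is a polynomial of degree at most \(pdk+e\) modulo \(p\), and this supplies the next term.

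By \eqref{eq:Fdesc}, \(\cF_{w,e}\) is closed in the \(t\)-adic topology. By \eqref{eq:terms}, we have \(\cF_{w,e}\cF_{w',e'}\subset\cF_{w+w',e+e'}\) and \(p\cF_{w,e}\subset\cF_{w+3,e}\). Since \(p\) divides \(\theta\Delta\), we also have \(\theta\Delta/\Delta\in\cF_{1,0}\). So, modulo \(\cF_{w+1,e}\), the derivation \(\theta\) acts on a term \eqref{eq:terms} through \(N\) alone. As \(p\) divides \((\theta^p-\theta)N\), we obtain
\begin{equation}\label{eq:theta}
\theta\cF_{w,e}\subset\cF_{w,e},\qquad(\theta^p-\theta)\cF_{w,e}\subset\cF_{w+1,e}.
\end{equation}

An element of \(\mathcal A\) whose degree in \(s\) is bounded above has a unique expansion
\[
\sum_{j\le J}\sum_{i=0}^{p-1}f_{ij}(t)\,s^i\sigma^j,\qquad f_{ij}\in R[[t]].
\]
Let \(\Psi_{w,e}\) be the set of such elements with \(f_{ij}\in\cF_{w-j,e}\) for all \(i,j\). The series \(s^i\sigma^j\) is a polynomial if \(j\ge0\), and has degree at most \(-2\) if \(j<0\) and \((i,j)\ne(p-1,-1)\). Hence the residue is \(f_{p-1,-1}\), and
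\begin{equation}\label{eq:resPsi}
\res\Psi_{w,e}\subset\cF_{w+1,e}.
\end{equation}

\begin{lemma}\label{lem:mult}
One has \(\Psi_{w,e}\Psi_{w',e'}\subset\Psi_{w+w',e+e'}\).
\end{lemma}

\begin{proof}
Each \(\Psi_{w,e}\) is closed under sums whose degrees in \(s\) tend to \(-\infty\). It is therefore enough to check that \(s\Psi_{w,e}\subset\Psi_{w,e}\) and \(\sigma^{\pm1}\Psi_{w,e}\subset\Psi_{w\pm1,e}\).

The first inclusion follows from \(sf=fs+\theta f\) and \(s^p=\sigma+s\). For the second, put \(\ad(a)=\sigma a-a\sigma\). For \(f\in R[[t]]\),
\[
\ad(f)=(\theta^p-\theta)f+\sum_{i=1}^{p-1}\binom pi(\theta^if)\,s^{p-i}.
\]
Since \(\ad(fs^i\sigma^j)=\ad(f)s^i\sigma^j\), it follows from \eqref{eq:theta} that \(\ad\Psi_{w,e}\subset\Psi_{w+1,e}\). Now use
\[
\sigma a=a\sigma+\ad(a),\qquad
\sigma^{-1}a=\sum_{m\ge0}(-1)^m\ad^m(a)\,\sigma^{-m-1}.
\]
The last sum converges because \(\ad\) raises the degree in \(s\) by at most \(p-1\).
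\end{proof}

\begin{proposition}\label{prop:quadratic}
For every \(B\in\Z[s]\) one has \(U\cdot B(\theta)U\in\cF_{-2,-d}\).
\end{proposition}

\begin{proof}
By \eqref{eq:LL} there is a \(t\)-adically convergent expansion
\[
B\cL^{-1}=\sum_{m\ge0}B\cL'\sigma^{-1}\Delta^{-1}\bigl(\mathcal E\sigma^{-1}\Delta^{-1}\bigr)^m.
\]
Here \(B\cL'\in\Psi_{0,(p-1)d}\), \(\sigma^{-1}\Delta^{-1}\in\Psi_{-3,-pd}\), and \(\mathcal E\in\Psi_{3,pd}\). By Lemma~\ref{lem:mult} every summand lies in \(\Psi_{-3,-d}\). The claim follows from \eqref{eq:resPsi}, the closedness of \(\cF_{-2,-d}\), and Lemma~\ref{lem:res}.
\end{proof}

\subsection{Extraction of the square root}

Put \(V=\Delta^{1/2}U\) and \(e=(p-1)d/2\). By \eqref{eq:Fdesc}, what remains of Theorem~\ref{thm:general} is the assertion \(V\in\cF_{0,e}\).

For a series \(f\) and \(i\in\Z/p\), let \(f_i\) be the sum of the terms of \(f\) whose exponents are congruent to \(i\). The maps \(f\mapsto f_i\) commute with multiplication by \(\Delta^{1/2}\) and preserve the filtration. Modulo \(p^{r+1}\), the map \(f\mapsto f_i\) is \(1-(\theta-i)^{(p-1)p^r}\). Since \(U_iU_j=(UU_j)_{i+j}\), Proposition~\ref{prop:quadratic} gives
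\begin{equation}\label{eq:ViVj}
V_iV_j\in\cF_{0,2e}\qquad(i,j\in\Z/p).
\end{equation}

\begin{lemma}\label{lem:modp}
Modulo \(p\), the \(V_i\) are polynomials with no common factor in \(\overline R[t]\), and \(V\) has degree exactly \(e\).
\end{lemma}

\begin{proof}
We work modulo \(p\). By \eqref{eq:ViVj}, the \(V_iV_j\) are polynomials of degree at most \(2e\).

Consider first the specialization \(A_i=c_is\), and put \(D=1-\sum c_it^i\). Then \(U=D^{-1/2}\). The determinant \(\chi\) has degree at most \(p\) in \(s\), so \(\Delta\) is its coefficient of \(s^p\). This is a circulant determinant, and it equals \(D^p\) because the cyclic shift is unipotent in characteristic \(p\). Thus \(V\) specializes to \(D^{(p-1)/2}\). Choose \(c_i\in\overline{\mathbb F}_p\) so that \(D\) is squarefree of degree \(d\). Then \(V^2\) has degree \(2e\) both before and after the specialization.

Suppose that an irreducible \(\varpi\in\overline R[t]\) divides every \(V_iV_j\). Then it divides \(V^2\), whose constant term is \(1\). So \(\varpi\) has positive degree in \(t\), keeps that degree under the specialization, and acquires a root \(t_0\ne0\). All the specialized \(V_i\) vanish at \(t_0\). Each is a power of \(t\) times a polynomial in \(t^p\), so \((t-t_0)^p\) divides their sum \(D^{(p-1)/2}\). This is impossible.

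The identity \((V_iV_j)^2=V_i^2V_j^2\) now shows that the \(V_i^2\) have no common factor, and then that every irreducible factor of \(V_0^2\) has even multiplicity. Since \(V_0(0)=1\), the series \(V_0\) is a polynomial. Each \(V_j=(V_0V_j)/V_0\) is then a rational function whose square is a polynomial, so it is a polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We show by induction that for each \(r\ge1\) there is \(F\in\cF_{0,e}\) with \(V\equiv F\pmod{p^r}\). The case \(r=1\) is Lemma~\ref{lem:modp}.

Write \(V=F+p^rZ\Delta^{-k_r}\) with \(Z\in R[[t]]\). The series \(V_iV_j-F_iF_j\) lies in \(\cF_{0,2e}\) and is congruent to \(p^r(V_iZ_j+V_jZ_i)\Delta^{-k_r}\) modulo \(p^{r+1}\). By \eqref{eq:Fdesc}, the reduction of \(V_iZ_j+V_jZ_i\) modulo \(p\) is a polynomial of degree at most \(pdk_r+2e\).

We continue modulo \(p\). Taking \(i=j\) shows that \(V_iZ_i\) is a polynomial. Hence so is
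\[
V_i^2Z_j=V_i(V_iZ_j+V_jZ_i)-V_j(V_iZ_i).
\]
The \(V_i\) have no common factor, so every \(Z_j\) is a polynomial. Summing over \(i\) and \(j\) gives \(\deg(VZ)\le pdk_r+2e\), that is, \(\deg Z\le pdk_r+e\). Thus \(p^rZ\Delta^{-k_r}\) is congruent modulo \(p^{r+1}\) to a term \eqref{eq:terms} with \(w=0\). This completes the induction.
\end{proof}

\subsection{Specialization to the BOCRS recurrence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recurrence \eqref{eq:rec} is \eqref{eq:general} with
\[
d=2,\qquad A_1=s(4s^2-4\lambda-1),\qquad A_2=4xs .
\]
Theorem~\ref{thm:general} gives integrality at odd primes. For the prime \(2\) we use the normalization \(v_n=u_n/\binom{2n}n\) of \cite{ND}, whose recurrence
\[
v_{n+1}=\bigl(n(n+1)-\lambda\bigr)v_n+\frac{n^2x}{4n^2-1}\,v_{n-1}
\]
has odd denominators.

The coefficient of \(t^{2p}\) in \(\chi\) is \(\prod_a(-4x)(s+a+1)=-(4x)^p\sigma\). Also, \(\Delta^{1/2}U\) has degree less than \(p\) modulo \(p\), so the coefficient of \(t^p\) in \(\Delta\) is congruent to \(-2u_p\). Therefore \(\Delta\equiv\Delta_p\pmod p\).

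The binomial series shows that \((\Delta_p/\Delta)^{\pm1/2}\) lies in \(\cF_{0,0}\), whichever of the two polynomials is used to define the filtration. So the two filtrations coincide, and \(\Delta_p^{1/2}U\in\cF_{0,p-1}\).
\end{proof}

\section{\texorpdfstring{\(p\)}{p}-adic interpolation and the optimal exponents}
\label{sec:sharp}

From now on \(U\) is the series defined by \eqref{eq:rec}. In our notation, \cite[Remark~2]{FRZ} states that
\begin{equation}\label{eq:FRZ}
U=J^{-1/2}\sum_{n\ge0}\binom{2n}nW_n\Bigl(\frac tJ\Bigr)^n,\qquad J=1-4xt^2,
\end{equation}
where \(W_0=1\) and
\begin{equation}\label{eq:W}
W_{n+1}=\bigl(n(n+1)-\lambda\bigr)W_n+n(n-1)xW_{n-2}.
\end{equation}
Comparing coefficients of \(t^p\) gives \(u_p\equiv2W_p\pmod p\).

Let \(\cO\) be the completion of the local ring \(\Z[x,\lambda]_{(p)}\), with valuation \(v\) normalized by \(v(p)=1\). Upper bounds for \(\kappa_p(r)\) may be proved over \(\cO\), because \(\Z[x,\lambda]/p^{r+1}\) embeds in \(\cO/p^{r+1}\). For lower bounds it suffices to treat the case \(x=0\), in which \(\cO\) denotes the completion of \(\Z[\lambda]_{(p)}\). In both cases the \(W_n\) are units, being monic in \(\lambda\) up to sign.

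\begin{lemma}\label{lem:interp}
Put \(\mu=\frac12\binom{2p}pW_p\). There are series \(h\in1+s\cO[[s]]\) and \(g_0,\dots,g_{p-1}\in\cO[[s]]\), with \(g_0=1\), such that for all \(n\ge0\)
\[
\binom{2pn+2i}{pn+i}W_{pn+i}=\binom{2n}n\mu^nf_i(n),\qquad
f_i(n):=g_i(pn)\prod_{j=0}^{n-1}h(pj).
\]
The series \(h\) is even modulo \(p\), and \(g_i(-p/2)=0\) for \(i>(p-1)/2\). If \(x=0\), then
\[
h\equiv1+(s^p-s)^2/\mu\pmod p,\qquad g_1=-2\lambda+(2-2\lambda)s+O(s^2).
\]
\end{lemma}

\begin{proof}
We seek \(\rho_0,\dots,\rho_{p-1}\in\cO[[s]]\), with \(\rho_i\equiv W_{i+1}/W_i\) modulo \((p,s)\), such that
\[
\rho_i=(s+i)(s+i+1)-\lambda+\frac{(s+i)(s+i-1)x}{\rho_{i-1}\rho_{i-2}},
\]
where \(\rho_{-j}(s)=\rho_{p-j}(s-p)\) for \(j=1,2\). For \(i=0,1\) the numerator lies in \((p,s)\). One pass through these equations is therefore a \((p,s)\)-adic contraction in the pair \((\rho_{p-2},\rho_{p-1})\), and a solution exists. Induction using \eqref{eq:W} gives \(W_{pn+i+1}/W_{pn+i}=\rho_i(pn)\).

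Put \(H=\rho_0\cdots\rho_{p-1}\), and define
\[
g_i=\prod_{a=0}^{i-1}\frac{4(s+a)+2}{s+a+1}\,\rho_a,\qquad
\mu h=H\cdot\frac{\prod_{0\le a<p,\ a\ne(p-1)/2}\bigl(4(s+a)+2\bigr)}{\prod_{a=1}^{p-1}(s+a)}.
\]
At \(s=pn\), the two factors omitted from the last quotient contribute \((4s+2p)/(s+p)=(4n+2)/(n+1)\). This proves the product formula. The quotient itself is congruent to \(1\) modulo \(p\). The assertions about \(g_i\) are immediate, and if \(x=0\), then \(H\equiv(s^p-s)^2+H(0)\).

It remains to show that \(H\) is even modulo \(p\). The operator of \eqref{eq:W} is
\[
1-t\bigl(s(s+1)-\lambda\bigr)-xt^3(s+1)(s+2).
\]
By Lemma~\ref{lem:norm}(ii) with \(\varepsilon=1\), its cyclic determinant \(\chi\) is even in \(s\). It vanishes at \(t^p=1/H(s)\), where the matrix kills the vector \((t^a\rho_0\cdots\rho_{a-1})_{0\le a<p}\).

At \(s=0\), the steps \(a\mapsto a+3\) that jump over the class \(0\) have coefficient zero. Every cycle that contributes to the determinant thus meets \(0\) on each turn around \(\Z/p\), so \(\chi(t,0)\) is linear in \(t^p\), with constant term \(1\). Its root \(1/H(0)\) is simple. By the uniqueness in Hensel's lemma, \(H(-s)\equiv H(s)\).
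\end{proof}

For a power series in \(n\) put \(v_\eta(\sum c_jn^j)=\inf_j(v(c_j)-\eta j)\). Let \(\delta=1/\alpha_p-1/(p-1)\), and define \(q\) and \(\eta>\delta\) by
\[
(q,\delta,\eta)=
\begin{cases}
(3,\ 1/6,\ 1/5),&p=3,\\
(5,\ 11/20,\ 4/7),&p=5,\\
\bigl(3,\ \frac23-\frac1{3(p-1)},\ \frac23\bigr),&p\ge7.
\end{cases}
\]

\begin{lemma}\label{lem:exp}
One has \(f_0(n)=\exp(cn^q)\,\psi(n)\), where \(\psi\) is a power series with \(v_\eta(\psi^{\pm1}-1)>0\), and \(v(c)\ge q\delta+1/(p-1)\), with equality if \(x=0\). In particular, each \(f_i\) is a power series in \(n\) with \(v_\delta(f_i)\ge0\).
\end{lemma}

\begin{proof}
Write \(\log h=\sum_{k\ge1}b_ks^k\). Then \(v(b_k)\ge-\log_pk\). Since \(h-1\in(ps,s^2)\), we also have \(v(b_1)\ge1\), and \(v(b_k)\ge0\) for \(k<2p\). Now
\[
\log f_0(n)=\sum_{k\ge1}b_kp^kS_k(n),\qquad S_k(n)=\sum_{j=0}^{n-1}j^k=\frac{n^{k+1}}{k+1}+\cdots .
\]
Expanding \(j^k\) in falling factorials shows that the coefficients of \(S_k\) have valuation at least \(-\lfloor\log_p(k+1)\rfloor\). So the \(k\)th summand has \(v_\eta\ge k-(k+1)\eta-\epsilon_k\), where
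\[
\epsilon_k=
\begin{cases}
-1,&k=1,\\
0,&2\le k\le p-2,\\
1,&p-1\le k<2p,\\
2\log_p(k+1),&k\ge2p.
\end{cases}
\]
Remove from the summand \(k=q-1\) its leading term \(cn^q\), with \(c=b_{q-1}p^{q-1}/q\). This improves the bound for that summand by \(\eta\). The resulting bounds tend to infinity with \(k\), and their minimum is \(3/5\) for \(p=3\), \(2/7\) for \(p=5\), and \(1/3\) for \(p\ge7\). In each case it exceeds \(1/(p-1)\), so \(\psi=\exp(\log f_0-cn^q)\) has the stated property.

We have \(v(c)=v(b_{q-1})+q\delta+1/(p-1)\). If \(x=0\), then \(b_2\equiv1/\mu\), and \(b_4\equiv-1/(2\mu^2)\) when \(p=5\), so \(b_{q-1}\) is a unit. The last assertion follows from \(v(m!)\le m/(p-1)\).
\end{proof}

The powers \(n^k\) and the rising factorials \((n+\frac12)_k\) are related by a unitriangular matrix over \(\Z_p\). We can therefore write
\[
f_i(n)=\sum_{k\ge0}d_{ik}\,(n+\tfrac12)_k,\qquad v(d_{ik})\ge\delta k .
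\]
Put \(\gamma_{ik}=(\frac12)_k\,d_{ik}\). Since \(\sum_n\binom{2n}n(n+\frac12)_kX^n=(\frac12)_k(1-4X)^{-k-1/2}\), formula \eqref{eq:FRZ} becomes
\begin{equation}\label{eq:expansion}
U=\sum_{i=0}^{p-1}\sum_{k\ge0}\gamma_{ik}\,t^iJ^{pk+(p-1)/2-i}\,(J^p-4\mu t^p)^{-k-1/2}.
\end{equation}
No negative power of \(J\) occurs, because \(d_{i0}=f_i(-\frac12)=0\) for \(i>(p-1)/2\).

If \(x=0\), then \(J=1\) and \(\Delta_p=1-4\mu t^p\). In this case
\begin{equation}\label{eq:lower}
v(\gamma_{ik})\le r\quad\Longrightarrow\quad\kappa_p(r)\ge k .
\end{equation}
To see this, take the largest such \(k\) over all \(i\); we may assume \(k\ge1\). Modulo \(p^{r+1}\), the series \(\Delta_p^{k-1/2}U\) is a polynomial plus \(\sum_i\gamma_{ik}t^i/\Delta_p\). It has infinitely many nonzero coefficients, since \(\mu\) is a unit.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Write \(f_0=\sum c_jn^j\).

(i) The upper bound is Theorem~\ref{thm:main}. For the lower bound let \(x=0\) and \(k=k_r\). Since \(2k-1<p\), the number \((\frac12)_k\) is a unit. For \(j>k\) we have \(\delta j\ge\delta(3r+1)/2>r\), so \(d_{ik}\equiv[n^k]f_i\pmod{p^{r+1}}\). By \eqref{eq:lower}, it suffices to find \(i\) with \(v([n^k]f_i)\le r\).

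Here \(v(c)=2\) and \(\eta=2/3\). So Lemma~\ref{lem:exp} gives \(v(c_j)\ge2j/3\) for \(j<3p\), with equality when \(3\mid j\). If \(r=2m\), then \(v(c_{3m})=r\), and \(i=0\) works. If \(r=2m+1\), then \(k=3m+1\) and
\[
[n^k]f_1+2\lambda\,[n^k]f_0\equiv(2-2\lambda)\,p\,c_{3m}\pmod{p^{r+1}}.
\]
The right side has valuation \(r\), so one of \(i=0,1\) works.

(ii) We have \(v((\frac12)_k)=k/(p-1)+O(\log k)\), and hence
\[
v(\gamma_{ik})\ge k/\alpha_p-O(\log k).
\]
Since \(J^p-4\mu t^p\equiv\Delta_p\pmod p\), the binomial series turns \eqref{eq:expansion} into a sum of polynomial multiples of \(\gamma_{ik}p^j\Delta_p^{-k-j-1/2}\). As \(\alpha_p>1\), such a term vanishes modulo \(p^{r+1}\) unless \(k+j\le\alpha_pr+O(\log r)\). This is the upper bound.

For the lower bound let \(x=0\). The coefficient \(c^m/m!\) of \(n^{qm}\) in \(f_0\psi^{-1}\) has valuation \(\delta qm+O(\log m)\). So for some \(j\),
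\[
\delta(qm-j)+\eta j\le v(c_{qm-j})+\eta j\le\delta qm+O(\log m).
\]
This forces \(j=O(\log m)\). Now \(c_{qm-j}\) is a \(\Z_p\)-linear combination of the \(d_{0k}\) with \(k\ge qm-j\). One of these must satisfy
\[
\delta k\le v(d_{0k})\le\delta qm+O(\log m).
\]
Thus \(k=qm+O(\log m)\) and \(v(\gamma_{0k})\le qm/\alpha_p+O(\log m)\). Given \(r\), take \(m\) as large as possible so that this last bound is at most \(r\). Then \eqref{eq:lower} gives \(\kappa_p(r)\ge\alpha_pr-O(\log r)\).
\end{proof}

\section{Divisible determinants and algebraic slices}
\label{sec:slices}

We prove Theorem~\ref{thm:slice} by constructing a nonzero determinant which, by Theorem~\ref{thm:main}, is too divisible for its size.

\subsection{The Mathieu system and the matrix}

Put \(x=-\beta^2/4\), \(\zeta=\beta t\), and \(a_j=\beta^{-j}u_j\). Set
\[
Y=\sum_{j\ge0}a_j\zeta^{j+1/2},\qquad
Q=\frac{4\lambda+1+\beta(\zeta+\zeta^{-1})}{16}.
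\]
The symmetric square of Mathieu's equation \(\theta^2y=Qy\) is
\begin{equation}\label{eq:sym}
\theta^3y=4Q\,\theta y+2(\theta Q)y.
\end{equation}
For a series \(\sum y_m\zeta^m\), it reads
\begin{equation}\label{eq:ym}
4m\bigl(m^2-\lambda-\tfrac14\bigr)y_m=\beta\bigl((m-\tfrac12)y_{m-1}+(m+\tfrac12)y_{m+1}\bigr).
\end{equation}
By \eqref{eq:rec}, its solutions with exponents in \(\frac12+\Z_{\ge0}\) are exactly the multiples of \(Y\). Put \(Y_0=Y\), \(Y_1=\theta Y/2\), and \(Y_2=\theta Y_1-QY_0\). The vector \(\mathbf Y=(Y_0,Y_1,Y_2)\) satisfies
\begin{equation}\label{eq:system}
\theta Y_0=2Y_1,\qquad\theta Y_1=QY_0+Y_2,\qquad\theta Y_2=2QY_1 .
\end{equation}
The form \(\Omega=X_1^2-X_0X_2\) is constant on solutions, and the leading terms give \(\Omega(\mathbf Y)=\beta/16\).

Let \(\cV\) be the space of forms of degree \(60\) in \(X_0,X_1,X_2\); its dimension is \(1891\). On \(\cV[\zeta^{\pm1}]\), let \(D\) be the extension of \(\theta\) given by \eqref{eq:system}, and put
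\[
\iota P=P(\zeta^{-1},X_0,-X_1,X_2).
\]
Then \(D\iota=-\iota D\). Let \(\mathbf Y_{\xi,\omega}\) be the solution of \eqref{eq:system} with value \((\xi,0,\omega)\) at \(\zeta=1\).

For a large integer \(n\), put
\[
M=1403n+c_0,\qquad N=16n,
\]
where \(c_0\) is a constant to be chosen. We define a matrix \(\mathcal M_n\). Its columns are indexed by the monomials \(P\in\cV[\zeta^{\pm1}]\) whose exponent of \(\zeta\) lies in \([-n,n]\). Its rows are the following linear forms in \(P\):
\begin{enumerate}[label=\textup{(\alph*)}]
\item the coefficients of \(\zeta^j\), \(0\le j<M\), in the power series \(\zeta^{n+30}P(\zeta,\mathbf Y)\);
\item the same coefficients for \(\iota P\);
\item the coefficients of \((\zeta-1)^m\xi^i\omega^{60-i}\) in \(P(\zeta,\mathbf Y_{\xi,\omega})\), for \(0\le m<N\) and \(0\le i\le60\).
\end{enumerate}
There are \(3782n+2c_0\) rows and \(3782n+1891\) columns.

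The entries lie in \(\Q[\beta^{\pm1},\lambda]\) and have degree \(O(n)\) in \(\beta^{\pm1}\) and \(\lambda\). The rows (c) can be read off from \((\zeta^{-1}D)^mP/m!\). Hence the entries in (a) and (b), and \(m!\) times the entries in (c), have coefficients in \(2^{-O(n)}\Z\).

\subsection{A zero estimate}

\begin{lemma}\label{lem:zero}
Let \(\beta\in\C^\times\) and \(\lambda\in\C\). If \(c_0\) is large enough, then the columns of \(\mathcal M_n\) are linearly independent for all \(n\).
\end{lemma}

\begin{proof}
We first recall why \(\theta^2y=Qy\) has differential Galois group \(\mathrm{SL}_2\). A proper algebraic subgroup is finite, reducible, or dihedral \cite{Ko}. The group is infinite because \(0\) is an irregular singularity. It is irreducible because \(Q\) has a simple pole at \(0\), so that \(\theta\rho+\rho^2=Q\) has no rational solution. In the dihedral case, \eqref{eq:sym} would have a nonzero solution with rational square. Having no singularity in \(\C^\times\), this solution would be a finite sum \(\sum y_m\zeta^m\). By \eqref{eq:ym} its least exponent would be \(1/2\) and its greatest \(-1/2\), which is absurd.

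It follows that \(\cV\otimes\C(\zeta)\) is a direct sum of \(31\) nonisomorphic irreducible differential modules, of dimensions \(4l+1\) for \(0\le l\le30\). Let \(\cV_l\) be \(\Omega^{30-l}\) times the space of forms of degree \(2l\) killed by the Laplacian \(\partial_1^2-4\partial_0\partial_2\). The matrix of \eqref{eq:system} lies in \(\mathfrak{so}(\Omega)\), so these summands are the \(\cV_l\otimes\C(\zeta)\).

Suppose that a nonzero combination \(P\) of the column monomials is killed by all rows. The differential module that it generates is \(\cV'\otimes\C(\zeta)\), where \(\cV'\) is a sum of some of the \(\cV_l\). Let \(l\) be the largest index that occurs, and let \(w=\dim\cV'\). Then
\[
w\le(l+1)(2l+1)\le31(2l+1).
\]
The determinant \(\mathcal W\) of \(P,DP,\dots,D^{w-1}P\) in a fixed basis of \(\cV'\) is a nonzero Laurent polynomial. The exponents of its entries are bounded in absolute value by \(n+O(1)\). The implied constants in this proof do not depend on \(c_0\).

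Each series \((D^jP)(\zeta,\mathbf Y)=\theta^j\bigl(P(\zeta,\mathbf Y)\bigr)\) has order at least \(M-n-30\) at \(0\). Evaluation at \(\mathbf Y\) is nonzero on \(\cV'\), since \(\Omega^{30-l}X_0^{2l}\in\cV'\). By Cramer's rule, \(\mathcal W\) has order at least \(M-wn-O(1)\) at \(0\). The determinant attached to \(\iota P\) is \(\pm\mathcal W(\zeta^{-1})\), so the same argument gives \(\deg\mathcal W\le wn-M+O(1)\).

A harmonic form can have any prescribed restriction to \(X_1=0\), as one sees by solving recursively in powers of \(X_1^2\). So the restriction of \(\cV'\) to that plane has rank at least \(2l+1\). The coefficients of \(\xi^i\omega^{60-i}\) in the evaluation at \(\mathbf Y_{\xi,\omega}\) therefore provide \(2l+1\) linear forms on \(\cV'\) that are holomorphic and independent at \(\zeta=1\). By (c), their values on each \(D^jP\), \(j<w\), vanish there to order at least \(N-w\). Hence \(\mathcal W\) has a zero of order at least \((2l+1)(N-w)\) at \(1\).

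Comparing the three estimates gives
\[
2M\le2wn-(2l+1)N+O(1)\le46(2l+1)n+O(1)\le2806n+O(1).
\]
This is false for large \(c_0\).
\end{proof}

\subsection{Divisibility of the minors}

Fix \(c_0\) with \(2c_0\ge1891\). In this subsection \(\beta\) and \(\lambda\) are indeterminates, and \(v_p\) is the least \(p\)-adic valuation of a coefficient.

\begin{proposition}\label{prop:div}
Every maximal minor \(\Theta\) of \(\mathcal M_n\) satisfies
\[
v_p(\Theta)\ge\frac{(2820n)^2}{6p}-\frac{30N^2}{p-1}-O(n),
\]
uniformly for odd primes \(p\le N\).
\end{proposition}

\begin{proof}
Let \(\cO\) be the completion of \(\Z[\beta,\lambda]_{(p)}\), and put
\[
E=\zeta^{-p}\Delta_p=\zeta^p+\zeta^{-p}-2a_p .
\]
The leading coefficient of \(u_j\) in \(\lambda\) is \((-1)^j\binom{2j}j\). Hence \(E(1)\) and \(a_{(p-1)/2}\) are units of \(\cO\).

Let \(\cH\) be the \(p\)-adic completion of \(\cO[\zeta^{\pm1},E^{-1}]\), with the involution \(\iota\colon\zeta\mapsto\zeta^{-1}\). An element of \(\cH\) has expansions at \(\zeta=0\) and \(\zeta=1\) with coefficients in \(\cO\), and is determined by the first. Let \(\cH_e\) be the set of sums \(\sum_{r\ge0}p^rN_rE^{-k_r}\), where \(N_r\in\cO[\zeta^{\pm1}]\) has exponents bounded in absolute value by \(pk_r+e\). Then \(\cH_e\cH_{e'}\subset\cH_{e+e'}\) and \(\theta E/E\in\cH_0\), and \(\cH_e\) is stable under \(\theta\) and \(\iota\).

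Put \(Z_i=E^{1/2}Y_i\). Theorem~\ref{thm:main}, in the form \eqref{eq:terms}, says that \(Z_0\in\cH_{(p-1)/2}\). It follows that all three \(Z_i\) lie in \(\cH_p\).

We claim that \(\iota Z_0=Z_0\). Equation \eqref{eq:sym} and \(E\) are invariant under \(\iota\). So \(E^{-1/2}\iota Z_0\in\zeta^{1/2}\cO[[\zeta]]\) solves \eqref{eq:sym}, and it is a constant multiple of \(Y\). Since \(\iota\) is an involution, \(\iota Z_0=\pm Z_0\). Modulo \(p\), \(Z_0\) is a Laurent polynomial with constant term \(a_{(p-1)/2}\ne0\), which excludes the minus sign.

Consequently \(\iota Z_1=-Z_1\) and \(\iota Z_2=Z_2\). In particular \(Z_1(1)=0\), and the identity \(\Omega(\mathbf Z)=\beta E/16\) shows that \(\xi_0=Z_0(1)\) and \(\omega_0=Z_2(1)\) are units. The expansion of \((E/E(1))^{-1/2}\mathbf Z\) at \(1\) is \(\mathbf Y_{\xi_0,\omega_0}\).

For each \(m<N\), replace the row \((m,0)\) of (c) by the combination of the rows \((m,i)\) with coefficients \(\xi_0^i\omega_0^{60-i}\). This operation is invertible over \(\cO\), so by the Cauchy--Binet formula it suffices to bound the maximal minors of the new matrix. Call these \(N\) new rows, together with the rows (a) and (b), \emph{special}. By the preceding paragraph, every special row is an \(\cO\)-linear map \(\cH\to\cO\) applied to
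\[
E^{-30}P(\zeta,\mathbf Z)\in E^{-30}\cH_{n+60p}.
\]
Modulo \(p^{r+1}\), this last module is contained in the span of
\[
2(n+60p+pk_r)+1\le2n+121p+3pr
\]
elements of \(\cH\). So an \(S\times S\) matrix taken from the special rows has at least \(S-2n-121p-3pr\) elementary divisors divisible by \(p^{r+1}\). The valuation of its determinant is at least
\[
\sum_{r\ge0}\max(0,S-2n-121p-3pr)\ge\frac{\max(0,S-2n-121p)^2}{6p}.
\]

A maximal minor omits \(O(1)\) rows, so it contains \(S=2822n+O(1)\) special rows. Expand it along them. The complementary minors have valuation at least \(-60\sum_{m<N}v_p(m!)\ge-30N^2/(p-1)\). The proposition follows.
\end{proof}

\subsection{Comparison of the two estimates}

\begin{proof}[Proof of Theorem~\ref{thm:slice}]
Call an embedding \emph{good} if \(U\) has positive radius of convergence under it. Suppose that at least one third of the embeddings are good. The proportion does not change when \(K\) is enlarged, so we may assume that \(\beta\in K\). By Lemma~\ref{lem:zero}, some maximal minor of \(\mathcal M_n\) has a nonzero value \(\Theta_n\in K\).

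As a Laurent polynomial, this minor has degree \(O(n^2)\). It has \(v_2\ge-O(n^2)\), and \(v_p\ge0\) for \(p>N\). We have \(\sum_{p\le N}(\log p)/p=\log n+O(1)\) and \(\sum_{p\le N}\log p=O(n)\). Since \(2820^2/6-30\cdot16^2=1317720\), Proposition~\ref{prop:div} gives
\begin{equation}\label{eq:normlower}
\frac{\log|\operatorname{Norm}_{K/\Q}\Theta_n|}{[K:\Q]}\ge1317720\,n^2\log n-O(n^2).
\end{equation}

Under every embedding, \eqref{eq:ym} gives \(|a_j|\le e^{O(j)}j!^2\). It also gives
\[
|a_j|\le\frac{c_1}{j^2}\max\bigl(|a_{j-1}|,|a_{j+1}|\bigr)
\]
for some constant \(c_1\) and all large \(j\). If \(|a_{j+1}|>|a_{j-1}|\) for one large \(j\), then induction gives \(|a_{i+1}|\ge i^2|a_i|/c_1>0\) for all \(i>j\), and \(U\) diverges. Under a good embedding we therefore have \(|a_j|\le c_1j^{-2}|a_{j-1}|\) for all large \(j\), and so \(|a_j|\le e^{O(j)}j!^{-2}\).

Both types of bound are preserved by sums and products of power series, and by \(\theta\). Each column of (a) or (b) comes from a series \(\pm\zeta^eG\), where \(0\le e\le2n\) and \(G\) is a monomial of degree \(60\) in the power series \(\zeta^{1/2}Y_i\). So the entries in row \(j\) of (a) or (b) are at most \(e^{O(n)}j!^2\) under every embedding, and at most \(e^{O(n)}\max(j-2n,0)!^{-2}\) under a good one. The entries in (c) are at most \(e^{O(n)}\), by Cauchy's estimate.

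As only \(O(1)\) rows are omitted, we obtain
\[
\log|\Theta_n|\le
\begin{cases}
2\cdot1403^2\,n^2\log n+O(n^2)&\text{under every embedding},\\
-2\cdot1401^2\,n^2\log n+O(n^2)&\text{under a good embedding}.
\end{cases}
\]
The left side of \eqref{eq:normlower} is the average of these logarithms, so it is at most
\[
\Bigl(\frac43\cdot1403^2-\frac23\cdot1401^2\Bigr)n^2\log n+O(n^2)\le1316012\,n^2\log n+O(n^2).
\]
This contradicts \eqref{eq:normlower} for large \(n\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HB}]
Let \(K\subset\C\) be a number field containing \(b^2\) and \(\lambda\). Since \(U(z^2)=f(z)f(-z)\) converges near \(0\), Theorem~\ref{thm:slice} gives \(1<[K:\Q]/3\). The same applies to \eqref{eq:HBpoint}, where \(U(z^2)=\varphi(z/(2C))\).
\end{proof}

\end{document}
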